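\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{amsthm,amssymb}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\ex}{\operatorname{ex}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ad}{\operatorname{ad}}

\begin{document}

\title{Minimal degree of Lie identities for the special linear Lie algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The least degree of an associative identity of $n\times n$ matrices is $2n$. Kanel-Belov, Malev and Rowen asked for the least degree $m_n$ of a Lie identity of $\mathfrak{sl}(n)$. We prove that $\frac{12}{5}n-1\le m_n\le 4n-3$ in characteristic zero. The lower bound shows that $m_n$ exceeds the Amitsur--Levitzki number by a constant factor. As a consequence, the tree-level color factors of $SU(n)$ with fewer than $\frac{12}{5}n$ legs are linearly independent. The exact value of $m_n$ remains open.
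\end{abstract}

\maketitle

\section{Introduction}

In 1950, Amitsur and Levitzki proved that the algebra $M_n$ of $n\times n$ matrices satisfies the standard identity of degree $2n$ and no identity of smaller degree \cite{AL}. Their lower bound comes from a staircase of matrix units. In 1963, Swan interpreted substitutions of matrix units as counts of Euler circuits \cite{S}, and in 1976, Rosset recast the standard identity as the nilpotency of a matrix with anticommuting entries \cite{Ro}. The identities of degree $2n+1$ were described by Leron \cite{L}.

Much less is known when the product of matrices is replaced by the commutator. Let $m_n$ be the least degree of a nonzero Lie polynomial which vanishes on $\mathfrak{sl}(n)$. The identities of $\mathfrak{sl}(2)$ were determined by Razmyslov in 1973 \cite{Ra}, and $m_2=5$. Kanel-Belov, Malev and Rowen asked for the value of $m_n$ in general \cite[Question 3]{KMR}, and the question is repeated in the survey \cite[Question 5.5]{KMRY}. These papers record the bound $m_n\le n^2+1$. A linear upper bound, $m_n\le 4n-1$, follows by applying Kostant's generalization of the Amitsur--Levitzki theorem \cite{K} to the adjoint representation.

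In the other direction, a Lie identity is also an associative identity, and the standard polynomial is not a Lie polynomial. This gives $m_n\ge 2n+1$, as noted in \cite[Appendix C]{MSG} in connection with color factors in gauge theory. We know of no better general lower bound in the literature. The difficulty is that the staircase does not distinguish Lie polynomials from other polynomials, while substitutions which use more matrix units have many Euler circuits, whose contributions may cancel.

We improve both bounds.

\begin{thm}\label{thm:main}
Let $K$ be a field of characteristic zero and let $n\ge2$. The least degree $m_n$ of a nonzero Lie identity of $\mathfrak{sl}(n,K)$ satisfies
\[
\frac{12}{5}\,n-1\ \le\ m_n\ \le\ 4n-3 .
\]
\end{thm}

The main point is the lower bound. It is stronger than $2n+1$ for all $n\ge6$, and it shows that $m_n$ is not asymptotic to $2n$. The theorem falls short of a full answer to the question: it determines $m_n$ within a factor of $\frac53+o(1)$, and we do not claim that either constant is optimal. The upper bound is attained for $n=2$. It is not attained for $n=3$, where identities of degree $8$ are reported in \cite[Appendix C]{MSG}.

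The lower bound is proved in three steps. Suppose that a multilinear Lie polynomial of degree $2n+s$ vanishes on matrices. We first describe substitutions, called patterns, in which every anticommutator saves half of a row and a column. The coefficients of the identity must vanish on each pattern with more than $s$ anticommutators (Lemma \ref{lem:pattern}). A pattern which is maximal among those not annihilated by the identity then produces a block of at least $2n-2s$ skew-symmetric variables (Proposition \ref{prop:skew}).

Next we regard these variables as a single odd variable, and record its positions among the other variables by a monomial in commuting indeterminates. The identity becomes a linear functional $F$ on polynomials. Ree's shuffle relations \cite{Re} say that $F\circ D=0$ for an explicit operator $D$. We find a basis of Newton type in which $D$ is triangular, with positive diagonal entries in the relevant range (Proposition \ref{prop:triangular}). Finally, the elements of this basis are themselves given by patterns (Proposition \ref{prop:vanishing}). If $s$ is small, then $F$ vanishes on so many of them that triangularity forces $F(1)=0$, which is a contradiction.

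The upper bound is a short computation with Rosset's odd matrix, and is given in Section \ref{sec:upper}.

Theorem \ref{thm:main} can be restated in terms of the half-ladder color factors of Del Duca, Dixon and Maltoni \cite{DDM}. The bound $m_n\ge 2n+1$ gives the following statement for $d\le 2n+1$.

\begin{cor}
If $3\le d<\frac{12}{5}n$, then the $(d-2)!$ multilinear forms
\[
\tr\bigl(x_0\,[x_{\pi(1)},[x_{\pi(2)},\ldots,[x_{\pi(d-2)},x_{d-1}]\ldots]]\bigr),\qquad \pi\in Sym_{d-2},
\]
are linearly independent on $\mathfrak{sl}(n)$.
\end{cor}

Indeed, the Lie monomials which appear are linearly independent in the free Lie algebra. Since the trace form is nondegenerate, a linear relation between these forms would be a Lie identity of degree $d-1<\frac{12}{5}n-1$.

\section{Preliminaries}

\subsection{Lie identities}

Throughout the paper, $K$ is a field of characteristic zero and $n\ge2$. We view the free Lie algebra as a subspace of the free associative algebra $A$, we write $\{a,b\}=ab+ba$, and we call the free generators \emph{letters}.

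By linearization, a nonzero Lie identity of $\mathfrak{sl}(n)$ yields a nonzero multilinear Lie identity of at most the same degree. From now until the end of Section \ref{sec:lower}, we fix such a multilinear identity $\varphi$, of degree $m$. Clearly $m\ge2$. Scalar matrices are central, so $\varphi$ vanishes on all of $M_n$. We set
\[
s=m-2n .
\]

\subsection{Cyclic words}

Adjoin a new letter $\xi$ to the $m$ letters of $\varphi$. If $w$ is a word in which each of these $m+1$ letters occurs once, rotate it to the form $\xi w'$ and let $f(w)$ be the coefficient of $w'$ in $\varphi$. We extend $f$ by linearity. Thus $f$ is nonzero and invariant under rotation of words, and for any substitution of matrices of size at most $n$ we have
\begin{equation}\label{eq:trace}
\sum_{w}f(w)\tr(w)=\tr(\xi\varphi)=0,
\end{equation}
where $w$ runs over the words up to rotation.

Recall that a \emph{shuffle} of two words in disjoint sets of letters is a word in the union of these sets which contains both of them as subsequences. By a theorem of Ree \cite{Re}, the sum of the coefficients of a Lie polynomial over all shuffles of two nonempty words is zero. The following lemma is the only place where we use that $\varphi$ is a Lie polynomial.

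\begin{lem}\label{lem:shuffle}
Let $y,x,x'$ be distinct letters, and let $u$ be a nonempty word containing each of the remaining letters once. Then $\sum_w f(yw)=0$, where $w$ runs over the shuffles of $u$ and $xx'$.
\end{lem}

\begin{proof}
We have $a[b,c]\equiv[a,b]c$ modulo $[A,A]$. Applying this repeatedly to each Lie monomial of $\varphi$, we obtain $\xi\varphi\equiv y\psi$, where $\psi$ is a multilinear Lie polynomial in the letters other than $y$. Then $f(yw)$ is the coefficient of $w$ in $\psi$, and we apply Ree's theorem to $\psi$.
\end{proof}

\subsection{Patterns}

\begin{defn}
A \emph{pattern} is a multilinear element $z\in A$, given together with a construction by the following rules. The rules also define its \emph{excess} $\ex(z)$.
\begin{enumerate}
\item A letter is a pattern of excess $0$.
\item If $a,c,b$ are patterns in disjoint sets of letters, then $acb$ is a pattern, of excess $\ex(a)+\ex(c)+\ex(b)$.
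\item If $a,c,c',b$ are patterns in disjoint sets of letters, then $a\{c,c'\}b$ is a pattern, of excess $\ex(a)+\ex(c)+\ex(c')+\ex(b)+1$.
\end{enumerate}
\end{defn}

By rule (2), a product of an odd number of patterns in disjoint sets of letters is again a pattern. Let $|z|$ be the number of letters of $z$, and let $v(z)$ be the number of times that rules (2) and (3) are used in its construction. By induction,
\begin{equation}\label{eq:count}
|z|=2v(z)+1+\ex(z).
\end{equation}

\begin{example}
Let $z=a\{c,c'\}b$, where $a,b,c,c'$ are letters, and let $x$ be a fifth letter. Substitute $a=e_{12}$, $c=c'=e_{22}$, $b=e_{21}$ and $x=e_{11}$. Up to rotation, the words with nonzero trace are $acc'bx$ and $ac'cbx$. Hence the left hand side of (\ref{eq:trace}) is $f(zx)$. Here five letters fit into $M_2$, whereas a staircase with five letters needs $M_3$.
\end{example}

\begin{lem}\label{lem:pattern}
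Let $z$ be a pattern with $\ex(z)>s$, and let $w$ be a word containing once each letter which does not occur in $z$. Then $f(zw)=0$. In particular, $s\ge0$.
\end{lem}

\begin{proof}
We attach to each pattern $z$ a directed graph $\Gamma(z)$ whose edges are the letters of $z$. It has an input vertex, an output vertex and $v(z)$ inner vertices. The input and the output each meet exactly one edge. For a letter, $\Gamma$ is a single edge. For $acb$ or $a\{c,c'\}b$, we form one new inner vertex by identifying the output of $\Gamma(a)$, the input of $\Gamma(b)$, and both ends of $\Gamma(c)$ and, in the second case, of $\Gamma(c')$.

A trail can enter one of these subgraphs only through its first edge, and can leave it only through its last edge. So a trail which uses all edges traverses each subgraph in one stretch. It follows by induction that $z$ is the sum of the trails in $\Gamma(z)$ which go from the input to the output and use every edge once.

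If $w$ has even length, then $zw$ is a pattern, and we let $\Gamma$ be $\Gamma(zw)$ with its input and output identified. If $w=w'x$ has odd length, we do the same with $zw'$ and add the letter $x$ as a loop at the resulting vertex. In both cases the Euler circuits of $\Gamma$ are the words of $zw$, up to rotation. By (\ref{eq:count}), the number of vertices of $\Gamma$ is at most
\[
\frac{m+2-\ex(z)}{2}\le\frac{m+1-s}{2}=n+\frac12,
\]
and hence at most $n$. Number the vertices and substitute $e_{ij}$ for each letter which is an edge from $i$ to $j$. A word has trace $1$ if it is an Euler circuit and trace $0$ otherwise, so (\ref{eq:trace}) becomes $f(zw)=0$.

If $s<0$, then taking $z$ to be a letter gives $f=0$, a contradiction.
\end{proof}

\section{A block of skew-symmetric variables}

We show that an identity of small degree contains a long skew-symmetric block.

\begin{prop}\label{prop:skew}
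Suppose that $m\ge3s+3$. Then the letters can be named $y_p,\ldots,y_0$ and $x_1,\ldots,x_r$ in such a way that $r\ge m-3s$ and
\begin{equation}\label{eq:skew}
\sum_{\pi\in Sym_r}\sgn(\pi)\,f(y_p\cdots y_1y_0\,x_{\pi(1)}\cdots x_{\pi(r)})\ne0 .
\end{equation}
\end{prop}

\begin{proof}
Consider the patterns $z$ such that $|z|=3\ex(z)+1$ and $f(zw)\ne0$ for some word $w$. A single letter is such a pattern. Choose one of maximal excess. By Lemma \ref{lem:pattern} we have $\ex(z)\le s$, so the number of letters which do not occur in $z$ is $r=m-3\ex(z)\ge m-3s\ge3$. Call them $x_1,\ldots,x_r$, and put $g(w)=f(zw)$ for each ordering $w$ of them.

Let $a,b,c$ be three of these letters. The patterns $z\{a,c\}b$ and $a\{z,c\}b$ have three more letters than $z$, and their excess is $\ex(z)+1$. So, by maximality and invariance under rotation, for each ordering $u$ of the other $r-3$ letters we have
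\[
g(acbu)+g(cabu)=0\qquad\text{and}\qquad g(cbua)+g(buac)=0 .
\]
Thus $g$ changes sign when the first two positions are interchanged, and also when the positions are rotated by one step. These two permutations generate $Sym_r$. Hence $Sym_r$ acts on $g$ by a character, and this is the sign character. It follows that
\[
\sum_{\pi\in Sym_r}\sgn(\pi)f(z\,x_{\pi(1)}\cdots x_{\pi(r)})=r!\,g(x_1\cdots x_r)\ne0 .
\]
Since $z$ is a sum of words, one of its words $y_p\cdots y_0$ satisfies (\ref{eq:skew}).
\end{proof}

\section{The shuffle relation in a Newton basis}\label{sec:newton}

In this section, the letters are named $y_p,\ldots,y_0,x_1,\ldots,x_r$, with $p\ge0$ and $r\ge3$. The group $Sym_r$ acts on words by permuting the $x$'s.

\subsection{The functional $F$}

Let $R=K[t_1,\ldots,t_p]$. Consider a word $w$ in some of the $x$'s and the letters $y_i,\ldots,y_0$, in which the $y$'s appear in this order. Let $a_k$ be the number of $x$'s in $w$ which have exactly $k$ of the $y$'s to their right, and let $\operatorname{inv}(w)$ be the number of pairs $\alpha>\beta$ such that $x_\alpha$ precedes $x_\beta$. We assume that $a_{p+1}=0$, and we define the \emph{symbol} of $w$ to be
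\[
[w]=(-1)^{\operatorname{inv}(w)}\,t_1^{a_1}\cdots t_p^{a_p}.
\]
The number $a_0$ is not recorded. We extend the symbol by linearity.

A word which contains all of the letters and begins with $y_p$ is determined by $(a_1,\ldots,a_p)$ up to the action of $Sym_r$. So there is a unique linear functional $F$ on the polynomials of degree at most $r$ such that
\begin{equation}\label{eq:F}
F([w])=\sum_{\pi\in Sym_r}\sgn(\pi)f(\pi w)
\end{equation}
for all such words $w$. In this notation, (\ref{eq:skew}) says that $F(1)\ne0$.

\subsection{The operator $D$}

Let $\chi(a)$ be $1$ if $a$ is even and $0$ if $a$ is odd. For the purposes of induction, we introduce parameters $\varepsilon\in\{1,-1\}$ and $\kappa\in\mathbb{Q}$. For $N\in\mathbb{Z}$, let
\[
u_\varepsilon(N)=\frac{\varepsilon+(-1)^N}{2},\qquad
v_{\varepsilon,\kappa}(N)=\frac N2+\kappa+\frac{\varepsilon(-1)^N}{4}.
\]
For a monomial $t^a=t_1^{a_1}\cdots t_p^{a_p}$, put $|a|=a_1+\cdots+a_p$ and $a_0=r-2-|a|$. We allow $a_0$ to be negative. Define a linear operator on $R$ by
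\begin{equation}\label{eq:D}
\begin{aligned}
D^{\varepsilon,\kappa}t^a=\Bigl(&\sum_{i=1}^p\bigl(\lfloor a_i/2\rfloor+1\bigr)t_i^2
+\sum_{1\le k<i\le p}\chi(a_i)\chi(a_k)(-1)^{a_{k+1}+\cdots+a_{i-1}}\,t_it_k\\
&+u_\varepsilon(a_0)\sum_{i=1}^p\chi(a_i)(-1)^{a_1+\cdots+a_{i-1}}\,t_i+v_{\varepsilon,\kappa}(a_0)\Bigr)t^a .
\end{aligned}
\end{equation}
We write $D=D^{1,3/4}$. Note that $u_1(N)=\chi(N)$ and $v_{1,3/4}(N)=\lfloor N/2\rfloor+1$.

\begin{lem}\label{lem:FD}
We have $F(Dg)=0$ for every $g\in R$ of degree at most $r-2$.
\end{lem}

\begin{proof}
Let $g=t^a$. Take the word $y_pu$ with symbol $t^a$ in which the $x$'s are $x_3,\ldots,x_r$, in increasing order. The $y$'s cut it into runs of $x$'s of lengths $a_p,\ldots,a_1,a_0$. By Lemma \ref{lem:shuffle} and (\ref{eq:F}), the functional $F$ vanishes on $\sum_w[y_pw]$, where $w$ runs over the shuffles of $u$ and $x_1x_2$. We claim that this sum is $Dt^a$.

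If $x_1$ and $x_2$ are preceded by $\alpha$ and $\beta$ of the letters $x_3,\ldots,x_r$, then the sign of the symbol is $(-1)^{\alpha+\beta}$. The shuffles in which both letters enter the run of length $a_i$ have total coefficient
\[
\sum_{0\le\alpha\le\beta\le a_i}(-1)^{\alpha+\beta}=\lfloor a_i/2\rfloor+1 .
\]
Those in which $x_1$ enters the run of length $a_i$ and $x_2$ enters the run of length $a_k$, for $i>k\ge0$, have total coefficient
\[
(-1)^{a_{k+1}+\cdots+a_i}\sum_{\alpha=0}^{a_i}(-1)^\alpha\sum_{\beta=0}^{a_k}(-1)^\beta
=\chi(a_i)\chi(a_k)(-1)^{a_{k+1}+\cdots+a_{i-1}} .
\]
These are the coefficients in (\ref{eq:D}).
\end{proof}

\subsection{One variable}

For an integer $j\ge0$, put $h=\lfloor j/2\rfloor$ and $\ell=\lceil j/2\rceil$, and define
\[
b_j^\varepsilon(t)=t^h\prod_{k=0}^{\ell-1}\bigl(t+(-1)^k\varepsilon\bigr),\qquad
\varepsilon'=-(-1)^\ell\varepsilon .
\]
The first few of these polynomials are $1$, $t+\varepsilon$, $t(t+\varepsilon)$ and $t(t^2-1)$. The polynomial $b_j^\varepsilon$ is monic of degree $j$, and
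\begin{equation}\label{eq:node}
b^\varepsilon_{j+1}=(t-c)\,b_j^\varepsilon,\qquad
c=\begin{cases}0,&\text{if $j$ is odd},\\ \varepsilon',&\text{if $j$ is even}.\end{cases}
\end{equation}
For $N\in\mathbb{Z}$, define operators $U_N$ and $V_N$ on $K[t]$ by
\begin{align*}
U_Nt^a&=\chi(a)\,t^{a+1}+(-1)^au_\varepsilon(N-a)\,t^a,\\
V_Nt^a&=\bigl(\lfloor a/2\rfloor+1\bigr)t^{a+2}+\chi(a)u_\varepsilon(N-a)\,t^{a+1}+v_{\varepsilon,\kappa}(N-a)\,t^a .
\end{align*}

\begin{example}
Let $\varepsilon=1$ and $\kappa=\frac34$. Then $b_1=t+1$, and
\[
U_Nb_1=\chi(N)\,b_1,\qquad V_Nb_1=\bigl(t^2+\lfloor N/2\rfloor+1\bigr)b_1 .
\]
So, modulo $b_2=tb_1$, the two operators act on $b_1$ by the scalars $u_1(N)$ and $v_{1,3/4}(N)$.
\end{example}

In general, the operators act by scalars of the same form, with new parameters.

\begin{lem}\label{lem:one}
Put $\kappa'=\kappa-\frac h2$ if $j$ is odd, and $\kappa'=\kappa+\frac{\ell+1}{2}$ if $j$ is even. Then $\kappa'\ge\kappa-\frac j4$, and for all $N$ we have
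\[
U_Nb_j^\varepsilon\equiv u_{\varepsilon'}(N)\,b_j^\varepsilon,\qquad
V_Nb_j^\varepsilon\equiv v_{\varepsilon',\kappa'}(N)\,b_j^\varepsilon
\pmod{b^\varepsilon_{j+1}K[t]} .
\]
\end{lem}

\begin{proof}
The inequality is clear. Let $\sigma=(-1)^N$, let $\partial=d/dt$, and let $S$ be the operator $g(t)\mapsto g(-t)$. Since $\lfloor a/2\rfloor+1=\frac a2+\frac34+\frac14(-1)^a$, evaluation on monomials shows that
\begin{align*}
U_N&=\tfrac12(t+\sigma)+\tfrac12(t+\varepsilon)S,\\
V_N&=\tfrac12(t^2-1)t\partial+\tfrac34t^2+\tfrac14(\varepsilon+\sigma)t+\tfrac N2+\kappa+\tfrac14(t+\sigma)(t+\varepsilon)S .
\end{align*}
Write $b=b_j^\varepsilon=t^h(t+\varepsilon)^{\lceil\ell/2\rceil}(t-\varepsilon)^{\lfloor\ell/2\rfloor}$. Then $(t+\varepsilon)Sb=Mb$ and $(t^2-1)t\partial b=Pb$, where
\begin{align*}
M(t)&=(-1)^h\bigl((-1)^\ell t+\varepsilon\bigr),\\
P(t)&=h(t^2-1)+\lceil\ell/2\rceil\,t(t-\varepsilon)+\lfloor\ell/2\rfloor\,t(t+\varepsilon).
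\end{align*}
Hence $U_Nb$ and $V_Nb$ are multiples of $b$. By (\ref{eq:node}), it remains to evaluate the two quotients at $t=c$.

Suppose that $j$ is odd. Then $c=0$ and $h=\ell-1$, so $M(c)=\varepsilon'$ and $P(c)=-h$. The two values are
\[
\tfrac12(\sigma+\varepsilon')\qquad\text{and}\qquad-\tfrac h2+\tfrac N2+\kappa+\tfrac14\sigma\varepsilon' .
\]

Suppose that $j$ is even. Then $c=\varepsilon'$, $h=\ell$ and $\varepsilon\varepsilon'=-(-1)^\ell$, so $M(c)=0$ and $P(c)=2\lfloor\ell/2\rfloor$. The two values are
\[
\tfrac12(\sigma+\varepsilon')\qquad\text{and}\qquad
\lfloor\ell/2\rfloor+\tfrac34-\tfrac14(-1)^\ell+\tfrac N2+\kappa+\tfrac14\sigma\varepsilon' .
\]
Since $\lfloor\ell/2\rfloor+\frac34-\frac14(-1)^\ell=\frac{\ell+1}{2}$, the lemma follows.
\end{proof}

\subsection{Several variables}

For $\mathbf j=(j_1,\ldots,j_p)\in\mathbb{Z}_{\ge0}^p$, let $\ell_i=\lceil j_i/2\rceil$, and call
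\[
\ell(\mathbf j)=\ell_1+\cdots+\ell_p
\]
the \emph{level} of $\mathbf j$. Note that $|\mathbf j|\le2\ell(\mathbf j)$. Define
\begin{equation}\label{eq:B}
B^\varepsilon_{\mathbf j}=\prod_{i=1}^pb_{j_i}^{\varepsilon_i}(t_i),\qquad
\varepsilon_i=(-1)^{i-1+\ell_1+\cdots+\ell_{i-1}}\varepsilon ,
\end{equation}
and write $B_{\mathbf j}=B^1_{\mathbf j}$. Thus $\varepsilon_1=\varepsilon$ and $\varepsilon_{i+1}=-(-1)^{\ell_i}\varepsilon_i$.

The polynomial $B^\varepsilon_{\mathbf j}$ is the sum of $t^{\mathbf j}$ and a linear combination of proper divisors of $t^{\mathbf j}$. So the $B^\varepsilon_{\mathbf j}$ form a basis of $R$, and each monomial $t^a$ is a linear combination of the $B^\varepsilon_{\mathbf j}$ with $j_i\le a_i$ for all $i$. We order the indices lexicographically: $\mathbf k\succ\mathbf j$ if $k_i>j_i$ at the first place $i$ where they differ.

\begin{prop}\label{prop:triangular}
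For every $\mathbf j$ we have
\[
D^{\varepsilon,\kappa}B^\varepsilon_{\mathbf j}=\gamma B^\varepsilon_{\mathbf j}+\sum_{\mathbf k\succ\mathbf j}\gamma_{\mathbf k}B^\varepsilon_{\mathbf k},
\]
where $\gamma$ is a rational number with $\gamma\ge\frac{r-2}{2}+\kappa-\frac{|\mathbf j|+1}{4}$, and $\gamma_{\mathbf k}=0$ unless $\ell(\mathbf k)\le\ell(\mathbf j)+2$.
\end{prop}

\begin{proof}
By (\ref{eq:D}), each monomial of $D^{\varepsilon,\kappa}B^\varepsilon_{\mathbf j}$ divides the product of $t^{\mathbf j}$ and a monomial of degree two. The level is monotone, and it grows by at most one when one entry grows by one. This proves the statement about $\ell(\mathbf k)$.

We prove the rest by induction on $p$, keeping $r$ fixed. If $p=0$, then the operator is the scalar $v_{\varepsilon,\kappa}(r-2)\ge\frac{r-2}{2}+\kappa-\frac14$.

Let $p\ge1$. Take $g\in K[t_1]$ and a monomial $\mu=t_2^{a_2}\cdots t_p^{a_p}$, and put $N=r-2-\deg\mu$. Collecting the terms of (\ref{eq:D}) gives
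\[
D^{\varepsilon,\kappa}(g\mu)=g\,\Theta\,\mu+(U_Ng)\sum_{i=2}^p\chi(a_i)(-1)^{a_2+\cdots+a_{i-1}}\,t_i\,\mu+(V_Ng)\,\mu,
\]
where $\Theta$ consists of the terms of the first two sums of (\ref{eq:D}) in which all indices are at least $2$. Apply this to $g=b^\varepsilon_{j_1}(t_1)$. By Lemma \ref{lem:one}, for every $G\in K[t_2,\ldots,t_p]$ we obtain
\[
D^{\varepsilon,\kappa}\bigl(b^\varepsilon_{j_1}G\bigr)\equiv b^\varepsilon_{j_1}\,D^{\varepsilon',\kappa'}G\pmod{b^\varepsilon_{j_1+1}(t_1)R},
\]
where $D^{\varepsilon',\kappa'}$ is the operator (\ref{eq:D}) in the variables $t_2,\ldots,t_p$, and $\kappa'\ge\kappa-\frac{j_1}{4}$.

The ideal $b^\varepsilon_{j_1+1}(t_1)R$ is spanned by the $B^\varepsilon_{\mathbf k}$ with $k_1>j_1$. Moreover, if $k_1=j_1$, then $B^\varepsilon_{\mathbf k}=b^\varepsilon_{j_1}(t_1)B^{\varepsilon'}_{(k_2,\ldots,k_p)}$. So the claim follows from the induction hypothesis, applied to $G=B^{\varepsilon'}_{(j_2,\ldots,j_p)}$.
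\end{proof}

\section{The lower bound}\label{sec:lower}

\subsection{Basis elements as symbols of patterns}

We keep the notation of Section \ref{sec:newton}. The signs in (\ref{eq:B}) were chosen to make $D$ triangular. They are also the signs which are produced by nested anticommutators.

\begin{example}
Let $p=2$ and $\mathbf j=(1,2)$, so that $B_{\mathbf j}=(t_1+1)\,t_2\,(t_2+1)$. The pattern $Q=y_1\{y_0,x_1\}x_2$ has symbol $t_1+1$. It contains two $x$'s, so $\{Q,x_3\}$ has symbol $(t_1+1)(t_2+1)$. Hence $y_2x_5\{Q,x_3\}x_4$ has symbol $B_{\mathbf j}$. This element is the product of $y_2$ and a pattern of excess $2=\ell(\mathbf j)$.
\end{example}

\begin{prop}\label{prop:vanishing}
If $\ell(\mathbf j)>s$ and $3\ell(\mathbf j)\le r$, then $F(B_{\mathbf j})=0$.
\end{prop}

\begin{proof}
Starting from $Q_0=y_0$, we construct elements $Q_1,\ldots,Q_p\in A$ with the following properties.
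\begin{enumerate}
\item $Q_i$ is the product of a possibly empty word in the $y$'s and a pattern of excess $\ell_1+\cdots+\ell_i$.
\item Each word of $Q_i$ begins with $y_i$, and its $y$'s are $y_i,\ldots,y_0$, in this order.
\item $Q_i$ involves at most $3(\ell_1+\cdots+\ell_i)$ of the $x$'s.
\item $[Q_i]=\pm\,b_{j_1}^{\varepsilon_1}(t_1)\cdots b_{j_i}^{\varepsilon_i}(t_i)$, with $\varepsilon_1=1$.
\end{enumerate}
By a \emph{new letter} we mean the first $x$ which has not yet been used.

If $j_i=0$, let $Q_i=y_iQ_{i-1}$. Suppose that $j_i>0$, and start with $Q=Q_{i-1}$. By (1), it is a product of patterns. If the number of factors is even, multiply $Q$ by a new letter, on the right if $j_i$ is odd and on the left if $j_i$ is even. We call this the \emph{correction}. Now $Q$ is a pattern. Apply $\ell_i$ times the step
\begin{equation}\label{eq:step}
Q\ \longmapsto\ \alpha\,\{Q,x\}\,x',
\end{equation}
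where $x$ and $x'$ are new letters and $\alpha$ is chosen as follows.
\begin{itemize}
\item If $j_i$ is even and no correction was made, then $\alpha$ is a new letter in each step, and after the last step we multiply by $y_i$ on the left.
\item In all other cases, $\alpha$ is a new letter in each step but the last, where $\alpha=y_i$.
\end{itemize}
Let $Q_i$ be the result. Properties (1) and (2) are clear. In each case at most $3\ell_i$ new letters were used, which gives (3).

Let us check (4). Multiplication by a new letter on the right does not change the symbol. Multiplication by a new letter on the left multiplies the symbol by $\pm t_i$, and apart from the anticommutators this was done exactly $\lfloor j_i/2\rfloor$ times. Now consider the step (\ref{eq:step}) after $k$ earlier steps, where $0\le k<\ell_i$. At this moment $Q$ is a pattern of excess $e=\ell_1+\cdots+\ell_{i-1}+k$, and it contains $i$ of the $y$'s. By (\ref{eq:count}), the number $q$ of its $x$'s satisfies $q\equiv1+e+i\pmod2$, so that $(-1)^q=(-1)^k\varepsilon_i$. Hence
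\[
[\{Q,x\}]=\bigl((-1)^qt_i+1\bigr)[Q]=\pm\bigl(t_i+(-1)^k\varepsilon_i\bigr)[Q].
\]
The product of all these factors is $\pm b^{\varepsilon_i}_{j_i}(t_i)$, as required.

Since $3\ell(\mathbf j)\le r$, there are enough letters for this construction. Let $w$ be the word formed by the unused $x$'s in increasing order. Then $[Q_pw]=\pm B_{\mathbf j}$, so (\ref{eq:F}) gives
\[
F(B_{\mathbf j})=\pm\sum_{\pi\in Sym_r}\sgn(\pi)f\bigl(\pi(Q_pw)\bigr).
\]
After a rotation, each $\pi(Q_pw)$ is the product of a pattern of excess $\ell(\mathbf j)>s$ and a word. So each summand is zero by Lemma \ref{lem:pattern}.
\end{proof}

\subsection{Proof of the lower bound in Theorem \ref{thm:main}}

Recall that $s=m-2n\ge0$. Suppose that $m\ge6s+6$. By Proposition \ref{prop:skew}, we can name the letters so that $r\ge3s+6$ and $F(1)\ne0$.

There are finitely many indices of level at most $s$, and $B_{\mathbf 0}=1$. Hence there is a lexicographically largest index $\mathbf j$ such that $\ell(\mathbf j)\le s$ and $F(B_{\mathbf j})\ne0$. Since $|\mathbf j|\le2s\le r-2$, Lemma \ref{lem:FD} and Proposition \ref{prop:triangular} give
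\begin{equation}\label{eq:final}
0=F(DB_{\mathbf j})=\gamma F(B_{\mathbf j})+\sum_{\mathbf k\succ\mathbf j,\ \ell(\mathbf k)\le s+2}\gamma_{\mathbf k}F(B_{\mathbf k}),
\end{equation}
where
\[
\gamma\ge\frac{r-2}{2}+\frac34-\frac{2s+1}{4}=\frac{r-s-1}{2}>0 .
\]

Consider an index $\mathbf k$ in the sum. If $\ell(\mathbf k)\le s$, then $F(B_{\mathbf k})=0$ by the choice of $\mathbf j$. Otherwise $\ell(\mathbf k)>s$ and $3\ell(\mathbf k)\le3s+6\le r$, so $F(B_{\mathbf k})=0$ by Proposition \ref{prop:vanishing}. Thus (\ref{eq:final}) implies that $F(B_{\mathbf j})=0$, a contradiction.

We conclude that $m\le6s+5=6m-12n+5$, that is, $m\ge\frac{12}{5}n-1$. \qed

\begin{rem}
The constant $\frac{12}{5}$ arises because the two halves of the argument are used separately. The anticommutators of Proposition \ref{prop:skew} show that $p\le3s$, and those of Proposition \ref{prop:vanishing} show that $r\le3s+5$. We have not been able to combine the two families in a single pattern.
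\end{rem}

\section{The upper bound}\label{sec:upper}

The \emph{standard Lie polynomial} of degree $k+1$ is
\[
St_{k+1}=\sum_{\pi\in Sym_k}\sgn(\pi)\,[x_{\pi(1)},[x_{\pi(2)},\ldots,[x_{\pi(k)},y]\ldots]].
\]
It is nonzero, since the word $x_1\cdots x_ky$ occurs in it with coefficient $1$. The following proposition completes the proof of Theorem \ref{thm:main}.

\begin{prop}
The polynomial $St_{4n-3}$ vanishes on $M_n$.
\end{prop}

\begin{proof}
We use the Amitsur--Levitzki theorem in the form given by Rosset \cite{Ro}: if $Z$ is an $n\times n$ matrix whose entries are odd elements of a Grassmann algebra, then $Z^{2n}=0$.

Let $k=4n-4$, take $x_1,\ldots,x_k,y\in M_n$, and let $\theta_1,\ldots,\theta_k,\theta,\theta'$ be Grassmann generators. Put $X=\sum_i\theta_ix_i$ and $Y=X^2$, so that $Y^n=0$. We have $\bigl(\sum_i\theta_i\ad x_i\bigr)^2=\ad Y$, and hence
\[
\theta_1\cdots\theta_k\,St_{k+1}(x_1,\ldots,x_k,y)=(\ad Y)^{2n-2}y=(-1)^{n-1}\binom{2n-2}{n-1}Y^{n-1}yY^{n-1}.
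\]
Taking $Z=X+\theta y$ and $Z=X+\theta\theta'Xy$, we obtain
\[
\sum_{a+b=2n-1}(-1)^aX^ayX^b=0\qquad\text{and}\qquad\sum_{a+b=2n-1}X^{a+1}yX^b=0 .
\]
Multiply the first relation by $X$ on the left and subtract it from the second. This gives
\[
\sum_{i=1}^nY^iyY^{n-i}=0 .
\]
After multiplication by $Y^{n-2}$ on the left, only the term with $i=1$ remains. So $Y^{n-1}yY^{n-1}=0$.
\end{proof}

\end{document}
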